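\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Sum Rate of Distributed Compression for Gauss--Markov Trees with Hidden Branch Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quadratic Gaussian multiterminal source coding on a tree. The source is a Gauss--Markov field, separate encoders observe some of its vertices, and a central decoder must reproduce several vertices, each within its own mean squared error. With one distortion constraint, Gaussian quantization followed by binning is known to be optimal. We prove that it attains the minimum sum rate under any three constraints. The same holds for any number of constraints if the subtree joining them has at most one branch point. The tree, its correlations, the positions of the encoders and the distortion levels are arbitrary, and the branch point need not be observed. We then allow any number of branch points, hidden or not, and prove optimality under an explicit condition on the Lagrange multipliers of the Gaussian scheme. Both converses remain valid when the encoders interact. They follow from an extension of the Courtade--Jiao inequality to many terminals.
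\end{abstract}

\section{Introduction}

Sensors that measure a correlated field usually have to compress their readings separately. The standard method is Berger--Tung coding \cite{berger,tung}: each sensor quantizes its observation, and binning removes the redundancy between the quantized signals. For Gaussian sources and quadratic distortion, it is a long-standing problem to decide when this method is optimal.

The answer is positive for two encoders \cite{oohama97,wtv} and for the CEO problem \cite{oohama05,ptr}. Some structure is needed beyond these cases, because lattice codes can do better when the decoder wants the difference of two sources \cite{kp}. Tavildar, Viswanath and Wagner \cite{tvw} identified such a structure. They proved optimality when the observations can be embedded in a Gauss--Markov tree and \emph{one} variable is reproduced; see also \cite{oohama09}.

Less is known when many encoders face several distortion constraints. The sum rate was found for exchangeable, positively correlated sources with equal distortions in \cite{wtv}. Sufficient conditions for tightness, which restrict the covariance matrix and the distortion levels, were given in \cite{wcw,yzx,oohama14}, and the high-resolution regime was treated in \cite{wc}. This paper keeps the tree model of \cite{tvw} and imposes several constraints on it.

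\textbf{Summary of Contributions.} Call a vertex a \emph{branch point} of a set $W$ if its removal leaves at least three components that meet $W$.
\begin{itemize}
\item Sec.~\ref{sec:model} states the sum rate when the set of reproduced vertices has at most one branch point. No condition is placed on the correlations or on the distortion levels. It also states a criterion for an arbitrary set of reproduced vertices.
\item Sec.~\ref{sec:single} proves an extremal inequality for several paths joined at a common vertex. For a single edge, it reduces to a linearized form of the inequality of Courtade and Jiao \cite{cj}, which also follows from the strong entropy power inequality \cite{courtade}.
\item Sec.~\ref{sec:multiple} proves a second inequality, for subtrees of any shape with no encoder in their interior. It then adds the inequalities along the tree.
\end{itemize}
We do not settle every set of constraints on every tree. Remark~\ref{rem:open} describes the case that remains.

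Several ingredients come from earlier work. Gaussian side information that makes the observations conditionally independent, and comparisons of error covariances under such side information, are used in \cite{wtv,wcw}. Proofs of extremal inequalities along a monotone Gaussian path appear in \cite{lv,wc}. As in the uplink compression problem of \cite{dcs}, we describe the quantizers by inverse noise variances, and certify a Karush--Kuhn--Tucker (KKT) point of a non-convex program by a global bound on its Lagrangian.

\textbf{Notation.} Logarithms are natural, and $\preceq$ is the positive semidefinite order. For a covariance matrix $\Sigma$ indexed by $V$ and for $U\subseteq V$, the $V\times V$ matrix $\Sigma_{|U}$ is the covariance of an $\mathcal N(0,\Sigma)$ vector given its coordinates in $U$. The all-ones vector is $\one$. A \emph{spider} is a tree with at most one vertex of degree three or more.

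\section{Distributed Compression of Gaussian Sources}

Let $V$ be a finite set and $K\succ0$. The source block $X\in\mathbb R^{V\times n}$ has independent $\mathcal N(0,K)$ columns, and $X_v$ is its row $v$. There is one encoder for each element of a nonempty set $\cO\subseteq V$. The other elements are \emph{hidden}. The decoder reproduces the rows in a set $\cT\subseteq V$.

\begin{definition}[Code]
In a code of sum rate $R$, the decoder receives a message $M$ that takes at most $e^{nR}$ values and whose conditional law has the form
\begin{equation}\label{eq:product}
\Pr(M=m\mid X=x)=\prod_{v\in\cO}f_{v,m}(x_v),\qquad 0\le f_{v,m}\le1 .
\end{equation}
It outputs $\hat X_v(M)$ for $v\in\cT$, with distortion $d_v=\frac1n\Ex\|X_v-\hat X_v\|^2$.
\end{definition}

The tuple of messages of separate encoders satisfies (\ref{eq:product}). So does the transcript of an interactive protocol, in which every symbol depends on the speaker's row and on the earlier symbols.

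Let $R(D)$ be the infimum of the numbers $R$ such that, for each $\eta>0$, some code has sum rate at most $R+\eta$ and $d_v\le D_v+\eta$ for all $v\in\cT$. We assume $D_v>(K_{|\cO})_{vv}$, so that finite rates suffice.

\begin{proposition}[Berger--Tung Coding \cite{berger,tung}]\label{prop:bt}
Let $A=\operatorname{diag}(a_v)$, with $a_v\ge0$ on $\cO$ and $a_v=0$ elsewhere, and let
\begin{equation}\label{eq:sigma}
\Sigma=(K^{-1}+A)^{-1}.
\end{equation}
Separate encoders can approach the sum rate $\frac12\log\det(I+KA)$ together with the distortions $\Sigma_{vv}$.
\end{proposition}
\begin{IEEEproof}
This is the Berger--Tung bound for test channels that add independent Gaussian noise of variance $1/a_v$. An encoder with $a_v=0$ sends nothing. See \cite{wtv,tvw} for the Gaussian version.
\end{IEEEproof}

\section{System Model}\label{sec:model}

From now on, $V$ is the vertex set of a tree, and $K$ is Markov on that tree with nonzero edge correlations. After changing signs, we take these correlations to be positive. A noisy observation of a vertex is modelled by attaching a leaf to it.

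The matrices $K^{-1}$ and $\Sigma^{-1}$ agree off the diagonal. Hence $\Sigma$ is also Markov on the tree, with edge correlations in $(0,1)$. We write
\[
\rho_{uv}=\Sigma_{uv}/\sqrt{\Sigma_{uu}\Sigma_{vv}} .
\]
These coefficients multiply along paths.

\subsection{Problem Statement}

By Proposition~\ref{prop:bt}, $R(D)\le R_G(D)$, where
\begin{equation}\label{eq:RG}
R_G(D)=\min_{A}\ \tfrac12\log\det(I+KA)\qquad\text{s.t.}\quad \Sigma_{vv}\le D_v,\ \ v\in\cT .
\end{equation}
The minimum is attained, since the feasible set is closed and nonempty and the objective tends to infinity with $A$.

\begin{theorem}\label{thm:one}
If $\cT$ has at most one branch point, then $R(D)=R_G(D)$. In particular, this holds whenever $|\cT|\le3$.
\end{theorem}

For general $\cT$, fix a minimizer $A$ of (\ref{eq:RG}) and its matrix $\Sigma$. We have $\partial\Sigma_{vv}/\partial a_u=-\Sigma_{uv}^2<0$. Raising all $a_u$, $u\in\cO$, thus relaxes every constraint strictly, and the Mangasarian--Fromovitz condition holds. So there are KKT multipliers $w_v\ge0$, positive only if $v\in\cT$ and $\Sigma_{vv}=D_v$, such that
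\[
\Sigma_{uu}-\sum_vw_v\Sigma_{uv}^2\ge0\quad (u\in\cO),\qquad\text{with equality if }a_u>0 .
\]
Define the \emph{weights} $c_v=w_v\Sigma_{vv}$. For any nonnegative weights, the \emph{load} of $u\in V$ is
\begin{equation}\label{eq:load}
\phi_u=\sum_{v}c_v\rho_{uv}^2 .
\end{equation}
We call $u$ \emph{light}, \emph{tight} or \emph{heavy} according as $\phi_u<1$, $\phi_u=1$ or $\phi_u>1$. The KKT conditions imply that
\begin{equation}\label{eq:kkt}
\text{light vertices have }a_u=0,\qquad\text{heavy vertices are hidden.}
\end{equation}

\begin{theorem}\label{thm:general}
Suppose that each connected component of the set of light vertices contains at most one branch point of $\supp c$. Then every code satisfies
\begin{equation}\label{eq:converse}
R\ \ge\ R_G(D)+\frac12\sum_{v\in\cT}c_v\log\frac{D_v}{d_v},
\end{equation}
and consequently $R(D)=R_G(D)$.
\end{theorem}

Theorem~\ref{thm:general} is proved in Sec.~\ref{sec:multiple}. It contains Theorem~\ref{thm:one}, because $\supp c\subseteq\cT$. It also gives a condition that can be read from the data of the problem.

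\begin{corollary}\label{cor}
Suppose that every path between two branch points of $\cT$, endpoints included, contains a vertex $u\in\cO\cap\cT$ with $D_u<(K_{|\cO\setminus\{u\}})_{uu}$. Then $R(D)=R_G(D)$.
\end{corollary}
\begin{IEEEproof}
The constraint at such a vertex cannot be met with $a_u=0$. Hence $u$ is tight, and no path of light vertices joins two branch points.
\end{IEEEproof}

\begin{remark}\label{rem:open}
Theorem~\ref{thm:general} allows any number of heavy branch points in any arrangement, and any number of light ones in different components. It says nothing when two branch points of $\supp c$ are joined by a path of light vertices. That case requires at least four constraints with positive multipliers.
\end{remark}

\subsection{Useful Properties of Codes}

The converse uses a code only through a function of a matrix variable.

\begin{definition}[Potential]
A \emph{potential} is a function $\Psi$ on $\{E:0\preceq E\preceq\Sigma\}$ with $\Psi(0)=0$. It is continuously differentiable up to the boundary, with symmetric gradient $G(E)$, and has the following properties.
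\begin{itemize}
\item[(P1)] If $E_1\preceq E_2$, then $G(E_1)\succeq G(E_2)$.
\item[(P2)] Let $E=E_1+E_2$, with $E_1$ supported on $W\times W$ and $E_2$ on $W^c\times W^c$. Then $\Psi(E)=\Psi(E_1)+\Psi(E_2)$, and $G(E)$ vanishes on $W\times W^c$.
\end{itemize}
Weights $c\ge0$ are \emph{compatible} with $\Psi$ if the following holds.
\begin{itemize}
\item[(P3)] For every $E$, the submatrix of $G(E)$ on the light vertices is positive semidefinite, and the rows of the heavy vertices are zero.
\end{itemize}
For $U\subseteq V$ we put $J_U=\Psi(\Sigma)-\Psi(\Sigma_{|U})$, and we define
\[
\Delta(V,c)=J_V-\sum_{v\in V}c_vJ_v .
\]
\end{definition}

Call a code \emph{smoothed} if it is obtained from another code by adding independent $\mathcal N(0,\varepsilon^2)$ noise to every encoder input, for some $\varepsilon>0$. This preserves the form (\ref{eq:product}).

\begin{proposition}\label{prop:potential}
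Every smoothed code has a potential with which the KKT weights are compatible and for which
\begin{equation}\label{eq:J}
J_U=\frac2n I(X_U;M)-\log\frac{\det K_{UU}}{\det\Sigma_{UU}} .
\end{equation}
\end{proposition}
\begin{IEEEproof}
The construction is given in Appendix~\ref{app:potential}.
\end{IEEEproof}

Our goal is therefore to show that $\Delta(V,c)\ge0$. We will do so on subtrees. Let $U\subseteq V$ be connected. For $u\in U$, let $V_u$ be the set of vertices whose nearest point in $U$ is $u$, and set
\[
c^U_u=\sum_{v\in V_u}c_v\rho_{uv}^2 .
\]
The weights $c^U$ produce the same loads on $U$ as the weights $c$.

\begin{lemma}\label{lem:restrict}
A potential on $V$ induces one on every subtree $U$, with the same values $J_W$ for $W\subseteq U$. If two subtrees $U,U'$ meet in a single vertex $v$, then
\begin{equation}\label{eq:glue}
J_{U\cup U'}=J_U+J_{U'}-J_v .
\end{equation}
Compatible weights admit the following two reductions.
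\begin{itemize}
\item \emph{Splitting.} Let $V=U\cup U'$, where the subtrees meet in a single tight vertex. Then $c^U$ and $c^{U'}$ are compatible, and $\Delta(V,c)=\Delta(U,c^U)+\Delta(U',c^{U'})$.
\item \emph{Pruning.} Suppose that no vertex is heavy and that $u$ is a leaf with $c_u=0$. Let $U=V\setminus\{u\}$. Then $c^U$ is compatible, and $\Delta(V,c)\ge\Delta(U,c^U)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
This is shown in Appendix~\ref{app:restrict}.
\end{IEEEproof}

\section{The Single-Branch-Point Case}\label{sec:single}

This section treats trees without heavy vertices. The central step is the following inequality.

\begin{proposition}\label{prop:star}
Let the tree be a spider with at least two vertices. Let $c$ be compatible weights that are positive on the leaves and zero elsewhere. If all leaves are tight and all other vertices are light, then $\Delta(V,c)\ge0$.
\end{proposition}
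\begin{IEEEproof}
The proof occupies Appendix~\ref{app:star}. It moves one point along each leg, from the leaf to the center, while the variance of the part between these points shrinks. The rates are chosen so that the spider cut off at the moving points keeps the same leaf correlations.
\end{IEEEproof}

On a single edge $e=\{u,v\}$ with correlation $\rho$, the weights $c_u=c_v=1/(1+\rho^2)$ make both ends tight, so (P3) is vacuous. By restriction, every potential therefore satisfies
\begin{equation}\label{eq:edge}
(1+\rho_{uv}^2)J_e\ge J_u+J_v\qquad\text{on every edge }e=\{u,v\}.
\end{equation}
This is the two-terminal inequality of \cite{cj,courtade}, linearized at a Gaussian test channel.

Weights at interior vertices can now be admitted by a convexity argument.

\begin{proposition}\label{prop:light}
Let $c$ be compatible. If no vertex is heavy and $\supp c$ has at most one branch point, then $\Delta(V,c)\ge0$.
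\end{proposition}
\begin{IEEEproof}
We use induction on $|V|$. If $V=\{v\}$, then $\Delta=(1-c_v)J_v$. Either $c_v=1$, or $v$ is light and $J_v\ge0$ by (P3).

Let $|V|\ge2$. If a leaf has zero weight, we prune it and apply the induction hypothesis. Otherwise every vertex of degree three or more is a branch point of $\supp c$, so the tree is a spider.

Let $\mathcal P$ be the set of weights $c'\ge0$ whose loads are at most one everywhere, and equal to one wherever $c$ is tight. This is a bounded polytope containing $c$. All its points are compatible, since their light sets lie inside that of $c$. As $\Delta(V,\cdot)$ is affine, it suffices to treat an extreme point $c'$ of $\mathcal P$.

If $c'$ vanishes at a leaf, we prune. If it has a tight vertex that is not a leaf, we split there. Subtrees of spiders are spiders, so the induction hypothesis applies in both cases. In the remaining case,
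\[
\{\text{tight vertices}\}\subseteq\{\text{leaves}\}\subseteq\supp c' .
\]
At an extreme point at least $|V|$ constraints are active, so $|\supp c'|$ is at most the number of tight vertices. The three sets thus coincide, and Proposition~\ref{prop:star} applies.
\end{IEEEproof}

\section{The Multiple-Branch-Point Case}\label{sec:multiple}

\subsection{Trees Without Light Vertices}

When the loads are at least one, the shape of the tree does not matter.

\begin{proposition}\label{prop:heavy}
Let $|V|\ge2$ and let $c$ be compatible. If no vertex is light, then $\Delta(V,c)\ge0$.
\end{proposition}
\begin{IEEEproof}
The argument is given in Appendix~\ref{app:heavy}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:general}}

An edge with source correlation $r$ can be subdivided by a hidden vertex whose correlations with its ends are $r^t$ and $r^{1-t}$, $0<t<1$. This changes neither the coding problem nor the weights and loads of the old vertices. The load of the new vertex is continuous in $t$, and it tends to the loads of the two ends as $t\to0$ and $t\to1$. We can therefore insert a tight vertex in each edge that joins a light vertex to a heavy one. The hypothesis of the theorem is unaffected.

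Consider a smoothed code and its potential on the subdivided tree. Split repeatedly at tight vertices, until the tight vertices of every piece are leaves of that piece. The other vertices of a piece form a connected set, so they are all heavy or all light. Proposition~\ref{prop:heavy} covers the pieces that have a heavy vertex.

Let $U$ be any other piece. A branch point of $\supp c^U$ is a branch point of $\supp c$, and it is light because it is not a leaf of $U$. The light vertices of $U$ are connected, so by hypothesis there is at most one such point. Hence Proposition~\ref{prop:light} covers $U$.

Adding over the pieces gives $J_V\ge\sum_vc_vJ_v$. By (\ref{eq:J}) and $I(X;M)\le nR$, we have $J_V\le2R-2R_G(D)$. If $c_v>0$, then $\Sigma_{vv}=D_v$, and the Gaussian rate-distortion bound $I(X_v;M)\ge\frac n2\log(K_{vv}/d_v)$ gives $J_v\ge\log(D_v/d_v)$. This proves (\ref{eq:converse}) for smoothed codes.

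Finally, smooth an arbitrary code and keep its decoder. As $\varepsilon\to0$, the probabilities (\ref{eq:product}) converge almost everywhere to the original ones. The distortions then converge by dominated convergence, so (\ref{eq:converse}) holds for every code. Taking $d_v\le D_v+\eta$ and $\eta\to0$ yields $R(D)\ge R_G(D)$. \hfill$\blacksquare$

\section{Conclusions}

We determined the minimum sum rate of distributed compression on an arbitrary Gauss--Markov tree when the reproduced vertices have at most one branch point. We also determined it for any number of branch points, provided that no two of them are joined by a path of light vertices. In these cases Gaussian quantization with binning is optimal, and interaction among the encoders does not lower the sum rate. Removing the condition on light paths, and finding the whole rate region, remain open.

\appendices

\section{Proof of Proposition~\ref{prop:potential}}\label{app:potential}

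\subsection{Construction}

Write $p_m(x)=\Pr(M=m\mid X=x)$, and discard the messages of probability zero. For $0\preceq C\preceq K$, write $X=Y_C+N_C$, where the two terms are independent and have i.i.d.\ Gaussian columns of covariances $K-C$ and $C$. The message depends on them only through $X$. Define
\begin{gather*}
u_m(C,y)=\Ex\,p_m(y+N_C),\qquad F_C=\nabla_y\log u_M(C,Y_C)\in\mathbb R^{V\times n},\\
\Phi(C)=\tfrac1n\Ex[F_CF_C^T].
\end{gather*}

Because the code is smoothed, $u_m$ is the convolution of a $[0,1]$-valued function with a Gaussian of column covariance $C+\varepsilon^2I$. Uniformly in $C$, it has bounded derivatives, and $|\log u_m|$ grows at most quadratically. Also $\|\nabla u_m\|^2/u_m$ is bounded, as it is for every positive function with bounded Hessian. These bounds justify the differentiations below and show that $\Phi$ is continuous.

We have $H(M|Y_C)=-\Ex\sum_m(u_m\log u_m)(C,Y_C)$. A change $dC$ applies the heat equation forward to $u_m$ and backward to the law of $Y_C$. The terms with second derivatives of $u_m$ cancel, which leaves de Bruijn's identity
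\begin{equation}\label{eq:debruijn}
dH(M|Y_C)=\tfrac n2\tr\big(\Phi(C)\,dC\big).
\end{equation}

Set $E=C(I+AC)^{-1}$. For invertible $C$ this means $E^{-1}=C^{-1}+A$. The map is thus an order isomorphism from $\{0\preceq C\preceq K\}$ onto $\{0\preceq E\preceq\Sigma\}$, with smooth inverse $C=E(I-AE)^{-1}$. It preserves block-diagonal structure. Define
\[
\Psi(E)=\tfrac2n\big[H(M|Y_C)-H(M|X)\big]-\log\det(I+AC).
\]
Since $I+AC=(I-AE)^{-1}$ and $dC=(I+CA)\,dE\,(I+AC)$, (\ref{eq:debruijn}) gives
\begin{equation}\label{eq:G}
G(E)=(I+AC)\Phi(C)(I+CA)-A-ACA .
\end{equation}

The choice $C=K_{|U}$ gives $E=\Sigma_{|U}$ and $Y_C=\Ex[X|X_U]$. Moreover,
\[
\frac{\det(I+AK)}{\det(I+AK_{|U})}=\frac{\det K_{UU}}{\det\Sigma_{UU}}
\]
by the Schur determinant formula. This proves (\ref{eq:J}).

\subsection{Verification of the Properties}

\emph{(P1).} From $\sum_mp_m=1$ we get $\Ex[F_0|Y_C,N_C]=0$. Differentiation under the expectation and Gaussian integration by parts give
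\[
\Ex[F_0|M,Y_C]=F_C,\qquad \Ex[N_C|M,Y_C]=CF_C .
\]
Let $\xi=F_0+AX$, and let $\tilde\xi=\xi-\Ex[\xi|M,Y_C]$. This is also the error in estimating $F_0+AN_C$ from $(M,Y_C)$. Therefore
\[
\tfrac1n\Ex[\tilde\xi\tilde\xi^T]=\Phi(0)+ACA-(I+AC)\Phi(C)(I+CA)=\Phi(0)-A-G(E).
\]
If $C_1\preceq C_2$, we can realize $(X,M)-Y_{C_1}-Y_{C_2}$ as a Markov chain. The error covariance is then smaller for $C_1$, which proves (P1).

\emph{(P2).} Let $C=C_1+C_2$ be block diagonal with respect to $(W,W^c)$. By (\ref{eq:product}), $u_m$ is a function of $(C_1,y_W)$ times a function of $(C_2,y_{W^c})$. The joint law of $X$, $M$ and the rows $W$ of $Y_C$ does not depend on $C_2$, and likewise with the blocks exchanged. So $H(M|Y_C)=-\Ex\log u_M(C,Y_C)$ is a function of $C_1$ plus a function of $C_2$. The same is true of $\log\det(I+AC)$, and additivity follows from $\Psi(0)=0$.

Let $\partial$ and $\partial'$ be derivatives in an entry of $y_W$ and an entry of $y_{W^c}$. The factorization gives
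\[
\sum_m\frac{\partial u_m\,\partial'u_m}{u_m}=\sum_m\partial\partial'u_m=0 .
\]
Hence $\Phi(C)$ is block diagonal, and by (\ref{eq:G}) so is $G(E)$.

\emph{(P3).} On the set $\{v:a_v=0\}$, (\ref{eq:G}) shows that $G(E)$ and $\Phi(C)\succeq0$ have the same submatrix. If $v$ is hidden, then $a_v=0$ and row $v$ of $F_C$ is zero, so row $v$ of $G(E)$ is zero. Now apply (\ref{eq:kkt}).

\section{Proof of Lemma~\ref{lem:restrict}}\label{app:restrict}

Let $\Gamma=\Sigma_{VU}\Sigma_{UU}^{-1}$. By the Markov property, column $u$ of $\Gamma$ is supported on $V_u$, and $\Sigma_{|U}$ is block diagonal with respect to the sets $V_u$. For $0\preceq E\preceq\Sigma_{UU}$, put
\[
\Psi^U(E)=\Psi(\Sigma_{|U}+\Gamma E\Gamma^T)-\Psi(\Sigma_{|U}).
\]
Its gradient is $\Gamma^TG\,\Gamma$, so it inherits (P1) and (P2). For $W\subseteq U$ we have $\Sigma_{|U}+\Gamma(\Sigma_{UU})_{|W}\Gamma^T=\Sigma_{|W}$, so $J_W$ is unchanged.

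To prove (\ref{eq:glue}), we may now assume $V=U\cup U'$. Then $\Sigma_{|v}=\Sigma_{|U}+\Sigma_{|U'}$, and the two terms are supported on disjoint blocks. The identity follows from (P2).

\emph{Splitting.} Let $v$ be the common vertex. We have $V_u=\{u\}$ for all $u\ne v$, and (P3) says nothing about the tight vertex $v$. So compatibility is inherited. Also $c^U_v+c^{U'}_v=\phi_v+c_v=1+c_v$. Together with (\ref{eq:glue}), this gives the stated sum.

\emph{Pruning.} Let $v$ be the neighbor of $u$. Then $\phi_u=\rho_{uv}^2\phi_v<1$, so $u$ is light. Hence $V_x$ consists of light vertices whenever $x\in U$ is light, and compatibility is inherited. Finally, $\Sigma_{|U}$ has a single nonzero entry, at $(u,u)$. By (P3), $J_V-J_U=\Psi(\Sigma_{|U})\ge0$.

\section{Proof of Proposition~\ref{prop:star}}\label{app:star}

\subsection{Coordinates}

Take as center the vertex of degree at least three or, for a path, any interior vertex. Rescaling the coordinates preserves (P1)--(P3). We may therefore assume that $\Sigma$ is the covariance of
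\[
Z_v=Z_0+W_j(t_v),\qquad v\text{ on leg }j .
\]
Here $Z_0$ is standard normal and the $W_j$ are independent standard Brownian motions. The position $t_v$ is defined by letting $1/(1+t_v)$ be the squared correlation of $v$ with the center. Leaf $j$ has position $\ell_j>0$ and weight $c_j$.

A single edge of correlation $\rho$ has the same representation with two legs and $\ell_1=\ell_2=1/\rho-1$. Its center is not a vertex.

Define
\[
p_j=\frac{c_j}{1+\ell_j},\qquad q_j=\sum_{i\ne j}p_i,\qquad \lambda_j=\frac{\ell_j}{1+\ell_j},\qquad \theta=1-\sum_jp_j,\qquad \kappa=\sum_jc_j-1 .
\]
We have $\theta>0$ because the center is light. For a single edge, $\theta=1-2\rho/(1+\rho^2)>0$. Tightness of leaf $j$ reads $c_j+q_j/(1+\ell_j)=1$, which gives
\begin{equation}\label{eq:id1}
(1-c_j)\ell_j=q_j\lambda_j,\qquad \theta=\lambda_j(c_j-q_j).
\end{equation}
In particular $c_j>q_j>0$, and hence $c_j>1/2$. Put
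\[
\mu_j=\frac{c_j-q_j}{2c_j}\in\big(0,\tfrac12\big),\qquad g_j=(1-\mu_j)\ell_j,\qquad \beta_j=\lambda_j-\frac{g_j}{(1+\ell_j)^2}>0 .
\]
Then
\begin{equation}\label{eq:id2}
c_j\lambda_j\mu_j=\theta/2,\qquad 2c_j(1-\mu_j)=c_j+q_j .
\end{equation}

\subsection{The Path of Covariances}

For $s\ge0$ and $0\le t\le\ell_j$, let
\[
\tau_j(s)=\ell_je^{-(1-\mu_j)s},\qquad \sigma_j(t,s)=\max\big\{e^{-\mu_js},\ (t/\ell_j)^{\mu_j/(1-\mu_j)}\big\}.
\]
The first term attains the maximum exactly when $t\le\tau_j(s)$. Consider the field whose value at position $t$ of leg $j$ is
\[
e^{-s/2}Z_0+\int_0^t\sigma_j(t',s)^{1/2}\,dW_j(t').
\]
We use three kinds of covariance matrices of its values on $V$:
\begin{itemize}
\item $E_0(s)$ is the unconditional covariance;
\item $E_j(s)$ is the covariance given the value at position $\tau_j(s)$ of leg $j$;
\item $E_*(s)$ is the covariance given the field on $[0,\tau_i(s)]$ for all legs $i$.
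\end{itemize}
They satisfy $0\preceq E_*\preceq E_j\preceq E_0\preceq\Sigma$. By (P1), the corresponding gradients satisfy $G_*\succeq G_j\succeq G_0$. Define
\[
\Omega(s)=\sum_jc_j\Psi(E_j(s))-\kappa\Psi(E_0(s))-\Psi(E_*(s)).
\]
Then $\Omega(0)=\Delta(V,c)$. As $s\to\infty$, all the matrices tend to the same limit, so $\Omega(s)\to0$. It remains to show that $\Omega'(s)\le0$ outside the finitely many times at which some $\tau_j(s)$ is the position of a vertex.

Fix such an $s$. Let $O_j$ be the set of vertices of leg $j$ with $t_v>\tau_j$, and let $o_j$ be its indicator vector. It contains leaf $j$. Let $e_j(v)=\min\{t_v/\tau_j,1\}$ on leg $j$ and $e_j(v)=0$ elsewhere. Put
\begin{gather*}
r_j=\frac{\one+\ell_je_j}{1+\ell_j},\qquad \Lambda_j(u,v)=\ell_j\big[\min\{e_j(u),e_j(v)\}-e_j(u)e_j(v)\big],\\
P_j=\mu_j(\ell_je_je_j^T+\Lambda_j),\qquad P=\one\one^T+\sum_jP_j .
\end{gather*}
The matrix $\Lambda_j\succeq0$ is a Brownian bridge covariance. Its rows in $\bigcup_iO_i$ are zero.

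Since $e^{-\mu_js}\tau_j=e^{-s}\ell_j$, the definitions give
\[
-e^sE_0'=P,\qquad e^sE_*'=\sum_jg_jo_jo_j^T,\qquad E_j=E_0-e^{-s}(1+\ell_j)r_jr_j^T .
\]
To differentiate the last expression, use $(1+\ell_j)r_j'=g_j(e_j-o_j)$ and
\[
\one\one^T+\ell_je_je_j^T-(1+\ell_j)r_jr_j^T=\lambda_j(\one-e_j)(\one-e_j)^T,\qquad r_j-e_j=\frac{\one-e_j}{1+\ell_j}.
\]
The result is $-e^sE_j'=B_j-g_jo_jo_j^T$, where
\[
B_j=\beta_j(\one-e_j)(\one-e_j)^T+g_j(r_j-o_j)(r_j-o_j)^T+\mu_j\Lambda_j+\sum_{i\ne j}P_i\ \succeq\ 0 .
\]
The rows of $B_j$ in $O_j$ are zero. Using $G_*\succeq G_j$, we obtain
\begin{equation}\label{eq:deriv}
-e^s\Omega'(s)\ge\sum_j\tr\Big[\big(c_jB_j+(1-c_j)g_jo_jo_j^T\big)G_j\Big]-\kappa\tr(PG_0).
\end{equation}

\subsection{Completing the Squares}

Let $\omega_j$ be the vector with entry $p_i/c_j$ at leaf $i$, for each $i\ne j$, and zeros elsewhere. By (\ref{eq:id2}),
\[
b_j:=c_jB_j\omega_j=q_j\lambda_j\big[\one-\mu_je_j-(1-\mu_j)o_j\big]+\frac\theta2\sum_{i\ne j}e_i .
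\]
By (\ref{eq:id1}) and (\ref{eq:id2}),
\[
\omega_j^Tb_j=\frac{q_j}{c_j}\Big(q_j\lambda_j+\frac\theta2\Big)=q_j\lambda_j(1-\mu_j)=(1-c_j)g_j .
\]
Consequently the positive semidefinite matrix $Q_j=c_j(I+o_j\omega_j^T)B_j(I+\omega_jo_j^T)$ equals
\[
c_jB_j+(1-c_j)g_jo_jo_j^T+b_jo_j^T+o_jb_j^T .
\]
The matrix $E_j$ is block diagonal with respect to $(O_j,O_j^c)$, and $b_j$ vanishes on $O_j$. So $o_j^TG_jb_j=0$ by (P2). The $j$th trace in (\ref{eq:deriv}) is therefore $\tr(Q_jG_j)\ge\tr(Q_jG_0)$, and
\begin{equation}\label{eq:theta}
-e^s\Omega'(s)\ge\tr(\Theta G_0),\qquad \Theta=\sum_jQ_j-\kappa P .
\end{equation}

To compute $\Theta$, take $z\in\mathbb R^V$ and put $x=\one^Tz$, $y_j=e_j^Tz$ and $h_j=o_j^Tz$. Then $z^T\big(\Theta-\sum_j\mu_j\Lambda_j\big)z$ equals
\begin{align*}
-\kappa x^2+\sum_j\Big[&(1-c_j)\mu_j\ell_jy_j^2+c_j\beta_j(x-y_j)^2+c_jg_j\Big(\frac{x+\ell_jy_j}{1+\ell_j}-h_j\Big)^2\\
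&+(1-c_j)g_jh_j^2+2h_j\,b_j^Tz\Big].
\end{align*}
By (\ref{eq:id1}) and (\ref{eq:id2}), the following three expressions agree:
\[
\gamma_j:=c_jg_j\lambda_j+q_j\lambda_j\mu_j+\frac\theta2=g_j-2q_j\lambda_j(1-\mu_j)=(1-\mu_j)(c_j\ell_j\lambda_j+\theta).
\]
The nonzero coefficients of the quadratic form are then
\[
\begin{array}{c|c|c|c|c|c|c}
x^2&xy_j&xh_j&y_j^2&h_j^2&y_jh_j&y_ih_j\ (i\ne j)\\ \hline
\theta&-\theta&-\theta&\gamma_j&\gamma_j&\theta-2\gamma_j&\theta
\end{array}
\]
With $\zeta_0=x-\sum_jh_j$ and $\zeta_j=y_j-h_j$, this gives
\begin{equation}\label{eq:form}
z^T\Theta z=\theta\zeta_0^2-\theta\zeta_0\sum_j\zeta_j+\sum_j\gamma_j\zeta_j^2+\sum_j\mu_jz^T\Lambda_jz .
\end{equation}

None of these terms involves the entries of $z$ in $\bigcup_jO_j$. So $\Theta$ is supported on vertices that are not leaves, all of which are light.

Next, $1-\mu_j\ge1/2$, $c_j\lambda_j\ge\theta$ and $c_j\ge1/2$. Hence
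\[
\gamma_j\ge\frac{\theta(1+\ell_j)}2=\frac{\theta c_j}{2p_j}\ge\frac\theta{4p_j}.
\]
Since $\sum_jp_j\le1$, (\ref{eq:form}) yields
\[
z^T\Theta z\ge\theta\sum_jp_j\Big(\zeta_0-\frac{\zeta_j}{2p_j}\Big)^2\ge0 .
\]
Thus $\Theta$ is positive semidefinite and supported on light vertices, and $\tr(\Theta G_0)\ge0$ by (P3). By (\ref{eq:theta}), $\Omega$ is nonincreasing, so $\Delta(V,c)=\Omega(0)\ge0$.

\section{Proof of Proposition~\ref{prop:heavy}}\label{app:heavy}

Rescale so that $\Sigma$ has unit diagonal. For an edge $e=\{u,v\}$, write $\rho_e=\rho_{uv}$. Define
\[
z_e=\frac{(1+\rho_e^2)J_e-J_u-J_v}{1-\rho_e^2},\qquad y_v=\sum_{e\ni v}\frac{\rho_e^2}{1-\rho_e^2}(J_e-J_v)-J_v .
\]
By (\ref{eq:edge}), $z_e\ge0$.

\subsection{A Local Inequality}

We claim that $y_v\ge z_e$ if $v$ is heavy and $e=\{v,w\}$. After rearranging, the claim is
\begin{equation}\label{eq:ceo}
\frac{J_{\{v,w\}}-J_w}{1-\rho_{vw}^2}\le\sum_{u\sim v,\ u\ne w}\frac{\rho_{uv}^2}{1-\rho_{uv}^2}\big(J_{\{u,v\}}-J_v\big).
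\end{equation}
This is a linearized form of the inequality behind the converses in \cite{oohama05,tvw}. We derive it from the properties of a potential.

Restrict the potential to $v$ and its neighbors. Row $v$ of the gradient is still zero. The matrix $S=\Sigma_{|\{v,w\}}$ is diagonal, so $G(S)$ is diagonal by (P2). Furthermore $\Sigma_{|w}=S+(1-\rho_{vw}^2)rr^T$, where $r_v=1$, $r_w=0$, and $r_u=\rho_{uv}$ for the other neighbors $u$. By (P1),
\[
J_{\{v,w\}}-J_w=\Psi(\Sigma_{|w})-\Psi(S)\le(1-\rho_{vw}^2)\sum_{u\sim v,\ u\ne w}\rho_{uv}^2\,G(S)_{uu}.
\]
For each such $u$, (P2) and then (P1) give
\[
J_{\{u,v\}}-J_v=\Psi(S)-\Psi(\Sigma_{|\{u,v,w\}})\ge(1-\rho_{uv}^2)\,G(S)_{uu}.
\]
The two bounds prove (\ref{eq:ceo}).

\subsection{Summation over the Tree}

For $e=\{u,v\}$, let $\pi_{v,e}$ be the part of the sum (\ref{eq:load}) for $\phi_v$ that comes from the vertices on the side of $u$. Then
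\begin{equation}\label{eq:pi}
\phi_v=c_v+\sum_{e\ni v}\pi_{v,e},\qquad \pi_{u,e}=\rho_e^2(\phi_v-\pi_{v,e}).
\end{equation}
We assert that
\begin{equation}\label{eq:decomp}
\Delta(V,c)=\sum_v(\phi_v-1)y_v+\sum_{e=\{u,v\}}(1-\pi_{u,e}-\pi_{v,e})z_e .
\end{equation}
Indeed, (\ref{eq:pi}) implies
\begin{align*}
(1+\rho_e^2)(\pi_{u,e}+\pi_{v,e})&=\rho_e^2(\phi_u+\phi_v),\\
1-\pi_{u,e}-\pi_{v,e}&=(1-\rho_e^2)(1-\pi_{v,e})-\rho_e^2(\phi_v-1).
\end{align*}
By the first identity, $J_e$ has coefficient $1$ on the right of (\ref{eq:decomp}). By the second, $J_v$ has coefficient $1-\deg v-c_v$. These are also the coefficients on the left, since (\ref{eq:glue}) gives $J_V=\sum_eJ_e-\sum_v(\deg v-1)J_v$.

At a tight vertex the coefficient of $y_v$ in (\ref{eq:decomp}) is zero, so we may redefine $y_v=\max_{e\ni v}z_e$ there. Now $y_v\ge z_e\ge0$ whenever $v\in e$. For each $t>0$, the vertices with $y_v>t$ and the edges with $z_e>t$ therefore form a forest.

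The right side of (\ref{eq:decomp}) is the integral over $t$ of the sum of the coefficients in this forest. A component with vertex set $U$ has $|U|-1$ edges. For any $x\in U$, its contribution is
\[
\sum_{v\in U}\Big(\phi_v-\sum_{e\ni v,\ e\subseteq U}\pi_{v,e}\Big)-1=\sum_{v\in U}c^U_v-1\ \ge\ \sum_{v\in U}c^U_v\rho_{vx}^2-1=\phi_x-1\ \ge\ 0 .
\]
Hence $\Delta(V,c)\ge0$.

\end{document}
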